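\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{topic}[theorem]{}

\begin{document}

\title[The ball quotient of the complex Lorentzian Leech lattice]
{The ball quotient of the complex Lorentzian Leech lattice is of general type}
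\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the reflection group of the complex Lorentzian Leech lattice, acting on
the complex ball $Y$ of dimension $13$. Allcock suggested that the connection between
$\Gamma$ and the monster might come from a moduli interpretation of $X=Y/\Gamma$,
extending the known interpretations of two of its subvarieties by $12$ points on a line
and by cubic threefolds.
\par
We prove that $X$ is of general type, and that so is its $12$ dimensional discriminant.
Consequently neither one is the moduli space of objects given by equations with free
coefficients. The next stratum, of dimension $11$, is uniruled. We also describe all
pluricanonical forms on a smooth model of $X$. The main tool is an automorphic form of
weight $36$ that vanishes to order at least $13$ at the Leech cusp. It comes from the
Hessian of the logarithm of the Borcherds form.
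\end{abstract}
\maketitle

\section{Introduction}

This article is about the algebraic variety that underlies the orbifold studied in
\cite{B2}. We first recall why this variety has been expected to be a moduli space.
The results are stated in \ref{t-summary}.

\begin{topic}{\bf Notation and background: }
\label{t-background}
Write $\ee(t)=e^{2\pi i t}$, $\omega=\ee(1/3)$ and $\cE=\ZZ[\omega]$. Let $L$ be the
Hermitian $\cE$--lattice of signature $(13,1)$ that equals $\sqrt{-3}$ times its dual.
(Our Hermitian forms are linear in the first variable. Their sign is that of \cite{AB1},
which is opposite to that of \cite{B2}.) With the quadratic form $Q(v)=\ip{v}{v}/3$, the
underlying $\ZZ$--lattice is the even unimodular lattice $II_{26,2}$. One has
\begin{equation*}
L\simeq\Lambda\oplus H\simeq E_8\oplus E_8\oplus E_8\oplus H,
\end{equation*}
where $\Lambda$ is the complex Leech lattice, $H$ is a hyperbolic cell, and $E_8$ is
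viewed as an $\cE$--lattice of rank $4$.
\par
Let $Y$ be the ball of negative lines in $L\otimes_{\cE}\CC$. Put $\Gamma=\PP\Aut(L)$ and
$X=Y/\Gamma$. A {\it root} is a vector $r\in L$ of norm $3$. Its {\it mirror}
$r^{\bot}\subseteq Y$ is fixed by a complex reflection of order three, called a
{\it triflection}. The triflections generate $\Aut(L)$; see \cite{B1}, \cite{A3}.
The mirrors map onto an irreducible divisor $\Delta\subseteq X$, the {\it discriminant}.
\par
Allcock's monstrous proposal \cite{A2} asserts that the orbifold fundamental group of
$X\setminus\Delta$ becomes the bimonster when the squares of the loops around $\Delta$
are killed. Basak \cite{B2} constructed $26$ such loops satisfying the Artin relations of
the incidence graph of $\PP^2(\FF_3)$. Allcock and Basak \cite{AB1}, \cite{AB2} proved
that these loops generate, and that the quotient is the bimonster or $\ZZ/2$. The proposal
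also yields a cover of $\Delta$ on which the monster acts.
\par
The explanation offered in \cite{A2} is that $X$ might be a moduli space of objects that
admit a marking related to the monster. The evidence comes from a chain of subvarieties.
Choose roots $r_1,\dotsc,r_4$ that form an $A_4$ diagram and span one summand $E_8$.
For $0\le k\le4$, let
\begin{equation*}
Y_k=r_1^{\bot}\cap\dotsb\cap r_k^{\bot}\subseteq Y
\text{\;\; and \;\;}
X_k=Y_k/\op{Stab}_{\Gamma}(Y_k).
\end{equation*}
Thus $\dim X_k=13-k$, $X_0=X$, and $X_1$ is the normalization of $\Delta$.
The variety $X_4$ is birational to the moduli space of $12$ unordered points on $\PP^1$
(\cite{Mo}, \cite{Th}). The variety $X_3$ is birational to the moduli space of cubic
threefolds (\cite{ACT}, \cite{LS}). See remark (8) of \cite{A2} for the lattices involved.
These two interpretations are the basis of \cite{He}, \cite{AB2} and \cite{Lo}. In each of
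them, the general object is written down by choosing the coefficients of a polynomial.
The hope expressed in \cite{A2}, and recalled in \cite{B2}, has the following natural form.
\end{topic}

\begin{question}
\label{q-moduli}
{\it Does the chain continue? That is, is there a family with a unirational parameter
space whose period map dominates $X_1$ or $X_0$?}
\end{question}

\begin{topic}{\bf Summary of results: }
\label{t-summary}
We call a variety {\it of general type} if its smooth projective models are.
Our main theorem answers question \ref{q-moduli} in the negative, and locates the place
in the chain where the geometry changes.
\end{topic}

\begin{theorem}
\label{th-main}
(a) The $13$ dimensional ball quotient $X$ is of general type.
\newline
(b) The $12$ dimensional discriminant $\Delta$ is of general type.
\newline
(c) The $11$ dimensional ball quotient $X_2$ is uniruled.
\end{theorem}

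A variety of general type is not covered by rational or elliptic curves. Hence:

\begin{corollary}
No unirational variety dominates $X$ or $\Delta$. No rational or elliptic curve passes
through a very general point of either one.
\end{corollary}

This excludes the families of all hypersurfaces or complete intersections of given degrees
in a toric or flag variety, unconstrained configurations of points or hyperplanes, and
quotients of linear representations. Whatever objects $X$ may parametrize, a very general
one cannot move in a pencil. The theorem does not exclude a moduli problem whose parameter
space is itself not unirational; indeed $X$ parametrizes abelian varieties with an action
of $\cE$. It neither uses nor decides the group theoretic assertion of \cite{A2}.
\par
The closest earlier result is that of Maeda and Odaka \cite{MO}. Applied to Allcock's
automorphic form $\Psi$ of weight $4$ \cite{A1}, their criterion shows that the Baily--Borel
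compactification of $X$ is log canonical with ample canonical class. This does not
determine the birational type, since there are rational surfaces with both properties.
One must know which pluricanonical forms survive a resolution of singularities.
The theorem of Behrens \cite{Be} on canonical singularities and the general type theorem
of Horinaga, Maeda and Yamauchi \cite{HMY} leave out the field $\QQ(\omega)$.
Over that field, non-canonical singularities occur in arbitrarily large dimension; see the
account of Watson's work in \cite{HM}. As far as we know, the Kodaira dimensions of $X$
and $\Delta$ have not been determined before.
\par
In section \ref{sec-general} we show that a form with character $\det$ accounts for the
quotient singularities, with one exception, and without a list of the stabilizers.
For $X$, a single obstruction remains. It sits at the Leech cusp, where $\Psi$ does not
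vanish. In section \ref{sec-forms} we remove it with the form
\begin{equation*}
\Theta=\Psi^2\det\bigl(\partial_i\partial_j\log\Psi\bigr).
\end{equation*}
Its weight is small because the zeros of $\Psi$ are linear. It is non-zero because the
thirteen mirrors attached to the points of $\PP^2(\FF_3)$ meet orthogonally.
Section \ref{sec-canonical} identifies the pluricanonical forms of $X$
(theorem \ref{th-canonical}) and proves \ref{th-main}(a).
Section \ref{sec-strata} proves (b) and (c).
Basak \cite{B2} suggested that certain series over the roots might give an explicit
projective model of $X$. In section \ref{sec-model} we show that they give a birational one.
\par
Several ideas are borrowed. Lemma \ref{l-extend} is a version of the Reid--Tai criterion
\cite{Ta} that allows reflections and cusps. The use of a cusp form of low weight follows
Gritsenko, Hulek and Sankaran \cite{GHS}. The forms on $Y_1$ and $Y_2$ are quasi-pullbacks
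in the sense of \cite{BKPS}. Determinantal differential operators were used in \cite{GIMS}
to make Siegel modular forms of small slope.

\begin{topic}{\bf Index of notation: }
\begin{tabbing}
$\ord_\rho(f)$ XX\= \kill
$\age(g)$ \> the sum of the angles $\alpha_i$ of $g$ (see \ref{def-age}).\\
$\hat g$ \> the normalized lift of a rotation or screw $g$ (see \ref{def-age}).\\
$\lambda$ \> the class of the line bundle of forms of weight one.\\
$M_k$ \> the space of forms of weight $k$ and trivial character.\\
$\mu_m$ \> the group of $m$-th roots of unity.\\
$\ord_\rho(f)$ \> the order of vanishing of $f$ at the cusp $\rho$.\\
$\Psi$, $\Theta$ \> the forms of weights $4$ and $36$ on $Y$.\\
$v_g(f)$ \> the least $g$--degree of a monomial in $f$ (see \ref{def-age}).
\end{tabbing}
\end{topic}

\section{Generalities on pluricanonical forms on ball quotients}
\label{sec-general}

\begin{topic}{\bf Automorphic forms: }
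In this section $K$ is any $\cE$--lattice of signature $(n,1)$ with $n\ge2$, and
$\tG\subseteq\Aut(K)$ is a subgroup of finite index containing the scalars $\mu_6$.
Let $B$ be the ball of negative lines in $V=K\otimes_{\cE}\CC$. Put $\Gamma=\tG/\mu_6$
and $X=B/\Gamma$.
\par
A {\it form} of weight $k$ and character $\chi$ is a holomorphic function $f$ on the cone
of negative vectors, homogeneous of degree $-k$, with $f\circ g=\chi(g)f$ for $g\in\tG$.
Our characters are always powers of $\det:\tG\to\mu_6$. Let $M_k$ be the space of forms
of weight $k$ and trivial character. If $k$ is sufficiently divisible, then $M_k$ embeds
$X$ in a projective space, with normal closure $X^*$, and $X^*\setminus X$ is finite
\cite{BB}. Let $\lambda$ be the ample $\QQ$--divisor class on $X^*$ corresponding to weight one.
\par
Let $\Omega$ be the contraction of a constant holomorphic volume form on $V$ with the Euler
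vector field. The $\Gamma$--invariant $j$--canonical forms on $B$ are exactly the
expressions $f\,\Omega^{j}$, where $f$ has weight $(n+1)j$ and character $\det^{-j}$.
We say that $f\,\Omega^j$ {\it extends} if it defines a regular $j$--canonical form on one,
hence every, smooth projective model of $X$.
\end{topic}

\begin{topic}{\bf Cusps: }
\label{t-cusps}
A {\it cusp} $\rho$ is a null line spanned by a vector of $K$. {\it Cusp coordinates} are
linear coordinates $(z_0,w,z_1,\dotsc,z_{n-1})$ on $V$ in which $\rho$ is the $w$--axis
and the norm is $\sum_{i\ge1}\abs{z_i}^2-\op{Im}(w\bar z_0)$. On the slice $z_0=1$, the ball
is $\op{Im}w>\abs{z}^2$, where $z=(z_1,\dotsc,z_{n-1})$. The {\it vertical translations}
$w\mapsto w+\ell z_0$ that belong to $\tG$ form an infinite cyclic group. Let $\ell_\rho>0$
correspond to its generator and put $q=\ee(w/\ell_\rho)$. A form has a Fourier--Jacobi expansion
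\begin{equation}
\label{eq-FJ}
f(1,w,z)=\sum_{m\ge0}f_m(z)\,q^m .
\end{equation}
The function $f_m$ is a section of the $m$-th power of an ample line bundle on an abelian
variety of dimension $n-1$. In particular $f_0$ is constant. We write $\ord_\rho(f)$ for the
least $m$ with $f_m\neq0$.
\end{topic}

\begin{definition}
\label{def-age}
A {\it rotation} is an element $g\ne1$ of $\Gamma$, together with linear coordinates in
which the norm is $-\abs{z_0}^2+\sum_{i\ge1}\abs{z_i}^2$ and $g$ is represented by
\begin{equation*}
\hat g:(z_0,z_1,\dotsc,z_n)\mapsto(z_0,\ee(\alpha_1)z_1,\dotsc,\ee(\alpha_n)z_n).
\end{equation*}
A {\it screw} is an element $g\in\Gamma$, together with cusp coordinates in which $g$ is
represented by
\begin{equation*}
\hat g:(z_0,w,z_1,\dotsc,z_{n-1})\mapsto
(z_0,w+\ell z_0,\ee(\alpha_1)z_1,\dotsc,\ee(\alpha_{n-1})z_{n-1}),\qquad \ell>0.
\end{equation*}
In both cases the {\it angles} $\alpha_i$ are taken in $[0,1)$, and $\age(g)=\sum\alpha_i$.
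The matrix $\hat g$ need not belong to $\tG$.
\par
On the slice $z_0=1$, expand a form $f$ in the monomials $z^a$ for a rotation, or $q^mz^a$
for a screw. The {\it $g$--degree} of such a monomial is $\sum\alpha_ia_i$, or
$m\ell/\ell_\rho+\sum\alpha_ia_i$. So $\hat g$ multiplies a monomial of $g$--degree $c$ by
$\ee(c)$. Let $v_g(f)\ge0$ be the least $g$--degree that occurs in $f$.
\end{definition}

\begin{lemma}
\label{l-extend}
A $\Gamma$--invariant form $f\,\Omega^j$ extends if, for all rotations and screws $g$,
\begin{equation}
\label{eq-RT}
v_g(f)\ \ge\ j\,(1-\age(g)).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma'\subseteq\Gamma$ be a neat normal subgroup of finite index. Let $\bar X'$ be the
smooth toroidal compactification of $B/\Gamma'$ \cite{AMRT}. Choose a projective resolution
$W$ of $\bar X'/(\Gamma/\Gamma')$, and let $W'$ be the normalization of $W$ in the function
field of $\bar X'$. Then $W'\to W$ is finite and there is a morphism $W'\to\bar X'$.
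\par
We must show that the form has no pole along a prime divisor $E\subseteq W$. Near a general
point of $E$ choose coordinates $(\tau,s)$, with $s\in\CC^{n-1}$, such that $E=\{\tau=0\}$
and $W'\to W$ is locally $(t,s)\mapsto(t^e,s)$. Let $p\in\bar X'$ be the image of
$(t,s)=(0,0)$.
\par
Suppose that $p\in B/\Gamma'$. Lift the map from the $(t,s)$--polydisc to $B$. The
substitution $t\mapsto\ee(1/e)t$ changes the lift by an element $g\in\Gamma$ that fixes the
image of the origin. If $g=1$, the lift is a holomorphic function of $(\tau,s)$, so there is
no pole. Otherwise $g$ is a rotation centered at that point, and equivariance gives
\begin{equation}
\label{eq-zi}
z_i=\tau^{\alpha_i}u_i(\tau,s),\qquad
dz_i=\tau^{\alpha_i}\bigl(du_i+\alpha_iu_i\,d\tau/\tau\bigr),
\end{equation}
with $u_i$ holomorphic. Hence $dz_1\wedge\dotsb\wedge dz_n$ is $\tau^{\age(g)-1}$ times a
holomorphic $n$--form, and $f=O(\abs{\tau}^{v_g(f)})$. By \eqref{eq-RT} there is no pole.
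\par
Suppose that $p$ lies on the boundary, over a cusp $\rho$. Local coordinates at $p$ are $z$
and $q'=\ee(w/\ell')$, where $\ell'$ is the length of the shortest vertical translation in
$\Gamma'$. As our point of $E$ is general, $q'$ equals $t^b$ times a unit, for some $b\ge1$.
When $\tau$ goes once around $0$, the multivalued map $(w,z)$ changes by an element
$g\in\Gamma$ fixing $\rho$. This element acts on $z$ by a Euclidean motion. Letting $t$ tend
to $0$ shows that the motion fixes $z(0,0)$. Change the cusp coordinates so that $z(0,0)=0$
and the motion is diagonal; this only multiplies $q'$ by a unit. Now $g$ adds a real constant
$\ell$ to $w$. Going around $e$ times gives $e\ell=b\ell'>0$, so $g$ is a screw.
Equation \eqref{eq-zi} holds again. Moreover $w-(\ell/2\pi i)\log\tau$ is single valued and
bounded, hence holomorphic in $(\tau,s)$. So $dw\wedge dz_1\wedge\dotsb\wedge dz_{n-1}$ is
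$\tau^{\age(g)-1}$ times a holomorphic $n$--form, and $f=O(\abs{\tau}^{v_g(f)})$. Again
\eqref{eq-RT} rules out a pole.
\end{proof}

Call a rotation or screw {\it critical} if it is a reflection of order two, or if its age is
less than $1$ and all its angles are less than $1/2$.

\begin{lemma}
\label{l-critical}
(a) If \eqref{eq-RT} holds for the critical $g$, then it holds for all rotations and screws.
\newline
(b) If $g$ is critical, then $\hat g\in\tG$ and the angles of $g$ lie in $\frac16\ZZ$.
\end{lemma}

\begin{proof}
(a) There is nothing to check when $\age(g)\ge1$. Let $g$ be non-critical with $\age(g)<1$.
Then exactly one angle is at least $1/2$, and $g^2\ne1$. Use the same coordinates for $g^2$
as for $g$. We get
\begin{equation*}
1-\age(g^2)=2\,(1-\age(g))\text{\;\; and \;\;}v_{g^2}(f)\le2\,v_g(f).
\end{equation*}
So \eqref{eq-RT} for $g^2$ implies \eqref{eq-RT} for $g$. The positive number $1-\age$ is
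at most $1$, so it can be doubled only finitely often. Thus repeated squaring reaches a
critical element.
\par
(b) Let $\kappa\hat g\in\tG$ be a lift of $g$. Its eigenvalues are $\kappa$ and the numbers
$\kappa\,\ee(\alpha_i)$. They are roots of unity: a rotation has finite order, and a screw acts
with finite order on $\rho$ and on the definite lattice in $\rho^{\bot}/\rho$. They are
permuted, with their multiplicities, by $\op{Gal}(\bar\QQ/\QQ(\omega))$. It suffices to show
that they lie in $\mu_6$.
\par
For a reflection of order two, $\kappa$ is the only multiple eigenvalue. So $\kappa$ lies in
$\QQ(\omega)$, hence in $\mu_6$. In the other case, the eigenvalues lie in an open half plane
bounded by a line through $0$. Let $\nu$ be an eigenvalue and $m$ its order. If $4\mid m$,
then $-\nu$ is a conjugate of $\nu$ over $\QQ(\omega)$. If $9\mid m$, then $\omega\nu$ and
$\omega^2\nu$ are conjugates. If a prime $p\ge5$ divides $m$, then at least $p-1$ elements of
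$\nu\mu_p$ are conjugates. In none of these cases do the conjugates fit in such a half plane.
So $m$ divides $6$.
\end{proof}

\begin{theorem}
\label{th-criterion}
Suppose that $\Gamma$ has no critical element of age $1/6$. Let $F$ be a form with character
$\det$, and let $f$ be a form such that $F^{2j}f\,\Omega^j$ is a $\Gamma$--invariant
$j$--canonical form on $B$. If $\ord_\rho(F^{2j}f)\ge j$ at every cusp $\rho$, then
$F^{2j}f\,\Omega^j$ extends.
\end{theorem}

\begin{proof}
We check \eqref{eq-RT} for a critical $g$. By lemma \ref{l-critical}(b) and the hypothesis,
either $\age(g)=0$ or $1/3\le\age(g)<1$. If the age is zero, then $\hat g$ is a vertical
translation in $\tG$. So $\ell\ge\ell_\rho$ and $v_g(F^{2j}f)\ge\ord_\rho(F^{2j}f)\ge j$.
\par
In the second case we use $F\circ\hat g=\det(\hat g)F=\ee(\age(g))F$. Every monomial in $F$
therefore has $g$--degree congruent to $\age(g)$ modulo $1$. Since $g$--degrees are
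non-negative, $v_g(F)\ge\age(g)$. Hence
\begin{equation*}
v_g(F^{2j}f)\ \ge\ 2j\age(g)\ \ge\ j\,(1-\age(g)).\qedhere
\end{equation*}
\end{proof}

\section{Two automorphic forms for the Lorentzian Leech lattice}
\label{sec-forms}

We return to $K=L$ and $\tG=\Aut(L)$. A {\it Leech cusp} is a cusp orthogonal to no root.
These are the cusps whose definite lattice is $\Lambda$, and they form one orbit of
$\Gamma$ \cite{A3}. The form in the next lemma is due to Allcock \cite{A1}. We recall its
construction in order to record its character.

\begin{lemma}
\label{l-Psi}
(a) There is a form $\Psi$ of weight $4$ and character $\det$ that has simple zeros along the
mirrors and no other zeros. One has $\det(\Aut(L))=\mu_3$.
\newline
(b) One has $\ord_\rho(\Psi)=0$ if and only if $\rho$ is a Leech cusp.
\end{lemma}

\begin{proof}
(a) Borcherds \cite{Bo} constructed a holomorphic form $\Phi$ of weight $12$ for
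$O^+(II_{26,2})$, with the determinant as its character. Its divisor is the sum of the
hyperplanes orthogonal to the pairs $\pm r$ with $Q(r)=1$; see also \cite{BKPS}.
Identify $L\otimes_{\cE}\CC$ with the $\omega$--eigenspace of multiplication by $\omega$ on
$L\otimes_{\ZZ}\CC$. This embeds $Y$ linearly in the domain of $\Phi$. The three hyperplanes
orthogonal to $\pm r$, $\pm\omega r$ and $\pm\omega^2r$ all cut out the mirror of $r$.
So the restriction of $\Phi$ has triple zeros along the mirrors and no others. It is
invariant under $\Aut(L)$, whose elements have determinant $1$ over $\ZZ$.
\par
Since $Y$ is simply connected, the restriction has a cube root $\Psi$, homogeneous of degree
$-4$. The group $\Aut(L)$ acts on $\Psi$ through a character. As $\Psi$ has a simple zero along
each mirror, this character agrees with $\det$ on the triflections, which generate $\Aut(L)$.
\par
(b) If a root is orthogonal to $\rho$, choose cusp coordinates in which its mirror is $z_1=0$.
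The constant term of \eqref{eq-FJ} vanishes there, so it is zero.
\par
Now let $\rho$ be a Leech cusp. The inner product of a root with a fixed lattice vector
spanning $\rho$ has absolute value at least $\sqrt3$. So some horoball at $\rho$ meets no
mirror. If $\ord_\rho(\Psi)$ were positive, then the leading coefficient in \eqref{eq-FJ}
would be a section of an ample line bundle, and would have a zero. By Hurwitz's theorem,
$\Psi$ would then have zeros in every horoball at $\rho$. This is a contradiction.
\end{proof}

\begin{definition}
Fix linear coordinates $z_0,\dotsc,z_{13}$ on $L\otimes_{\cE}\CC$. Away from the mirrors, define
\begin{equation*}
J=\det\Bigl(\frac{\partial^2\log\Psi}{\partial z_i\,\partial z_j}\Bigr)_{0\le i,j\le13}
\text{\;\; and \;\;}\Theta=\Psi^2J .
\end{equation*}
A linear change of coordinates multiplies $J$ and $\Theta$ by a non-zero constant.
\end{definition}

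\begin{theorem}
\label{th-Theta}
(a) The function $\Theta$ is holomorphic across the mirrors and lies in $M_{36}$.
\newline
(b) It is not identically zero.
\newline
(c) At a Leech cusp $\rho$ one has $\ord_\rho(\Theta)\ge13$.
\end{theorem}

\begin{proof}
(a) Each entry of the matrix is homogeneous of degree $-2$, so $J$ has degree $-28$ and
$\Theta$ has degree $-36$. For $g\in\Aut(L)$, the difference $\log\Psi\circ g-\log\Psi$ is
locally constant. The chain rule gives $J\circ g=\det(g)^{-2}J$. So $\Theta$ is invariant.
\par
Near a point that lies on just one mirror, say $z_1=0$, the function $\log\Psi-\log z_1$ is
holomorphic. So the only entry with a pole is the one with $i=j=1$, and that pole is double.
Hence $\Theta$ is holomorphic near such a point. The points on two or more mirrors have
codimension two, and Hartogs's theorem applies.
\par
(b) The thirteen simple roots of \cite{B1} that correspond to the points of $\PP^2(\FF_3)$ are
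pairwise orthogonal. Their mirrors meet at a point of $Y$ that lies on no other mirror
(see section 2.7 of \cite{AB1}). Choose coordinates in which these mirrors are
$z_1=0,\dotsc,z_{13}=0$. Near $v=(1,0,\dotsc,0)$ we can write
\begin{equation*}
\Psi=z_1\dotsm z_{13}\,U,
\end{equation*}
where $U$ is holomorphic, non-vanishing and homogeneous of degree $-17$. The Hessian matrix
of $\log\Psi$ is that of $\log U$ plus $\op{diag}(0,-z_1^{-2},\dotsc,-z_{13}^{-2})$.
For each $i\ge1$, multiply its $i$-th row and its $i$-th column by $z_i$. The new matrix is
holomorphic and has determinant $\Theta/U^2$. Its value at $v$ is
$\op{diag}(17,-1,\dotsc,-1)$. Therefore
\begin{equation*}
\Theta(v)=-17\,U(v)^2\ne0 .
\end{equation*}
\par
(c) Use cusp coordinates. Keep $z$ and $\op{Re}w$ bounded and let $\op{Im}w$ tend to infinity.
By lemma \ref{l-Psi}(b), the expansion of $\Psi$ begins with a non-zero constant $c$. So
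$\log\Psi(1,w,z)=\log c+q\,h(q,z)$ with $h$ holomorphic for small $q$. By homogeneity,
\begin{equation*}
\log\Psi(z_0,w,z)=-4\log z_0+\log c+\tilde q\,h(\tilde q,z/z_0),
\text{\;\; where \;}\tilde q=\ee\bigl(w/(\ell_\rho z_0)\bigr).
\end{equation*}
At $z_0=1$, every second derivative of the last term is $O(\abs{w}^2\abs{q})$. So the row of
the Hessian matrix that belongs to $z_0$ is bounded, and the other thirteen rows are
$O(\abs{w}^2\abs{q})$. It follows that $\Theta=O(\abs{w}^{26}\abs{q}^{13})=o(\abs{q}^{12})$.
Thus the coefficients of $q^0,\dotsc,q^{12}$ in $\Theta$ vanish.
\end{proof}

\section{The pluricanonical forms of the ball quotient}
\label{sec-canonical}

The next theorem says that, once the mirrors are accounted for, the Leech cusp is the only
place that imposes a condition on pluricanonical forms.

\begin{theorem}
\label{th-canonical}
Let $W$ be a smooth projective model of $X=Y/\Gamma$. For each $j\ge1$, the map
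$f\mapsto\Psi^{2j}f\,\Omega^j$ is an isomorphism
\begin{equation*}
\lbrace f\in M_{6j}\colon\ord_\rho(f)\ge j\text{ at the Leech cusps}\rbrace
\ \simeq\ H^0(W,jK_W).
\end{equation*}
\end{theorem}

\begin{proof}
Let $f$ belong to the left side. The form $\Psi^{2j}f$ has weight $14j$ and character
$\det^{2j}=\det^{-j}$. So $\Psi^{2j}f\,\Omega^j$ is invariant. If $g$ is critical, then
$\ee(\age(g))=\det(\hat g)$ lies in $\mu_3$, so the age of $g$ is not $1/6$.
By lemma \ref{l-Psi}(b), the form $\Psi^{2j}f$ has order at least $j$ at every cusp.
Theorem \ref{th-criterion} shows that $\Psi^{2j}f\,\Omega^j$ extends.
\par
For the converse, recall that a regular pluricanonical form on $W$ pulls back to a holomorphic
one under any meromorphic map from a complex manifold of dimension $13$. Let $F\,\Omega^j$ be
its pull-back to $Y$. Near a general point of a mirror $z_1=0$, the map to $X$ factors through
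$(z_1^3,z_2,\dotsc,z_{13})$. So $F$ is divisible by $z_1^{2j}$. Hence $f=F/\Psi^{2j}$ is
holomorphic, and it lies in $M_{6j}$. Near a Leech cusp, the map to $W$ is meromorphic in the
coordinates $(q,z)$. On the slice $z_0=1$, the form $\Omega$ is a constant multiple of
$(dq/q)\wedge dz_1\wedge\dotsb\wedge dz_{12}$. So $\ord_\rho(F)\ge j$, and
$\ord_\rho(f)=\ord_\rho(F)$ by lemma \ref{l-Psi}(b).
\end{proof}

\begin{proof}[Proof of theorem \ref{th-main}(a)]
Let $f\in M_{42m}$. By theorem \ref{th-Theta}, the form $\Theta^mf$ has weight
$78m=6\cdot13m$ and order at least $13m$ at the Leech cusps. Since $\Theta\ne0$,
theorem \ref{th-canonical} gives an injection
\begin{equation*}
M_{42m}\to H^0(W,13m\,K_W),\qquad f\mapsto\Psi^{26m}\,\Theta^m f\,\Omega^{13m}.
\end{equation*}
For sufficiently divisible $m$, the ratios of elements of $M_{42m}$ generate the function
field of $X$. So the $13m$--canonical map of $W$ is birational onto its image.
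\end{proof}

\section{The strata of the discriminant}
\label{sec-strata}

\begin{topic}{\bf The form on a mirror: }
Put $r=r_1$. Let $K$ be the orthogonal complement of $r$ in $L$. Let $\tG_1$ consist of the
restrictions to $K$ of the automorphisms of $L$ that preserve $K$. It has finite index in
$\Aut(K)$ and contains $\mu_6$. Its image $\Gamma_1$ in $\PP\Aut(K)$ satisfies
$X_1=Y_1/\Gamma_1$. Let $\Psi_1$ be the restriction of $\Psi(v)/\ip{v}{r}$ to the cone over
$Y_1$. It is non-zero and has weight $5$. If $g\in\Aut(L)$ and $gr=\varepsilon r$, then
\begin{equation*}
\Psi_1\circ g=\varepsilon^{-1}\det(g)\,\Psi_1=\det(g|_K)\,\Psi_1 .
\end{equation*}
So $\Psi_1$ is a form for $\tG_1$ with character $\det$.
\end{topic}

\begin{lemma}
\label{l-mirror}
(a) The form $\Psi_1$ vanishes at every cusp of $Y_1$.
\newline
(b) The group $\Gamma_1$ has no critical element of age $1/6$.
\end{lemma}

\begin{proof}
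(a) Extend cusp coordinates for $K$ to cusp coordinates for $L$ by adjoining
$z_{12}=\ip{v}{r}/\sqrt3$. Up to a constant, $\Psi_1$ is the value of
$\partial\Psi/\partial z_{12}$ on $z_{12}=0$. The constant term of $\Psi$ does not depend
on $z$, so this derivative has no constant term.
\par
(b) Suppose that $g$ is such an element. By lemma \ref{l-critical}(b), one angle of $g$ is
$1/6$, the others are $0$, and $\hat g$ extends to an automorphism $h$ of $L$. Write
$hr=\varepsilon r$. Since $\det(h)=\varepsilon\,\ee(1/6)$ lies in $\mu_3$, we have
$\varepsilon\in-\mu_3$. After multiplying $h$ by a power of the triflection in $r$, we may
assume that $\varepsilon=\ee(1/6)$.
\par
If $g$ is a rotation, put $N=L$. If $g$ is a screw at $\rho$, put
$N=(L\cap\rho^{\bot})/(L\cap\rho)$. In both cases $(N,Q)$ is an even unimodular $\ZZ$--lattice.
On $N\otimes_{\cE}\CC$, the element $h$ acts as $\ee(1/6)$ on a positive definite complex plane
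$P$, and trivially on $P^{\bot}$. Now $\ee(1/6)-1=\omega$ is a unit. So the orthogonal
projection $\omega^{-1}(h-1)$ onto $P$ preserves $N$. Therefore $N\cap P$ is an orthogonal
summand of $N$. It is then an even unimodular positive definite lattice of rank $4$, and there
is no such lattice.
\end{proof}

\begin{proof}[Proof of theorem \ref{th-main}(b)]
Let $j$ be a multiple of $6$. Let $f$ be a form for $\tG_1$ of weight $3j$ and trivial
character. Then $\Psi_1^{2j}f$ has weight $13j$ and trivial character, and $\det^{-j}$ is
trivial as well. By lemma \ref{l-mirror} and theorem \ref{th-criterion}, the form
$\Psi_1^{2j}f\,\Omega^j$ extends. For sufficiently divisible $j$, these forms define a
birational embedding of $X_1$. So $X_1$, and with it $\Delta$, is of general type.
\end{proof}

\begin{topic}{\bf Two divisors on $Y_2$: }
\label{t-Siegel}
As a $\ZZ$--lattice, $\cE r_1+\cE r_2$ is the root lattice $D_4$. From now on $K$ denotes its
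orthogonal complement in $L$. It has rank $12$ over $\cE$, and as a $\ZZ$--lattice it is
$D_4\oplus II_{18,2}$. Let $K^*$ be the dual $\ZZ$--lattice. On the three non-zero cosets of
$K$ in $K^*$, the form $Q$ takes values in $\frac12+\ZZ$. For $m=1$ and $m=1/2$, put
\begin{equation*}
Z_m=\sum_{v\in K^*/\mu_6,\ Q(v)=m}v^{\bot}.
\end{equation*}
Thus $Z_1$ is the sum of the mirrors of the roots of $K$.
\par
Define the {\it degree} of an invariant divisor $Z$ on $Y_2$ to be
$(Z\cdot\lambda^{10})/\lambda^{11}$, computed on the quotient by a neat subgroup of finite
index. The divisor of a form of weight $k$ has degree $k$. Let $d_m$ be the degree of $Z_m$.
By proportionality \cite{Mu}, $d_m$ is a fixed multiple of the volume of the quotient of $Z_m$
divided by the volume of the quotient of $Y_2$. Siegel's formula for this ratio reads
\begin{equation}
\label{eq-Siegel}
d_m=C\,m^{11}\prod_p\delta_p(m).
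\end{equation}
Here $C>0$ does not depend on $m$, and $\delta_p(m)$ is the density of the solutions of
$Q(v)=m$ in $K^*\otimes\ZZ_p$, for the measure that gives $K\otimes\ZZ_p$ volume one.
See \cite{We} and \cite{BR}. The formula applies in this simple form because the quadric $Q=m$
is homogeneous under $SU(K\otimes\QQ)$, with special unitary groups as stabilizers. All these
groups are simply connected and non-compact at the real place. The factor $m^{11}$ is the
scaling of the real density in $24$ variables.
\end{topic}

\begin{lemma}
\label{l-degree}
One has $d_1>7$.
\end{lemma}

\begin{proof}
The $24$ roots of $D_4$ give four mirrors that contain $Y_2$. Divide $\Psi$ by their linear
equations and restrict to $Y_2$. The result has weight $8$, and its divisor is cut out by the
remaining mirrors. Write a root of $L$ outside $D_4$ as $u+v$, with $u\in D_4^*$ and $v\in K^*$.
Its mirror meets $Y_2$ exactly when $Q(v)>0$. In that case either $u=0$ and $Q(v)=1$, or
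$Q(u)=Q(v)=1/2$. Each non-zero coset of $D_4$ in $D_4^*$ contains eight vectors with $Q=1/2$.
So the divisor is $Z_1+8Z_{1/2}$, and
\begin{equation}
\label{eq-eight}
d_1+8\,d_{1/2}=8 .
\end{equation}
\par
Over $\ZZ_p$, the lattice $II_{18,2}$ is a sum of ten hyperbolic planes. It represents
$a\in\ZZ_p$ with density $(1-p^{-10})\sum_{i=0}^{\op{val}(a)}p^{-9i}$. This lies between
$1-p^{-10}$ and $(1-p^{-10})/(1-p^{-9})$. Integrating over the $D_4$ component, we get the same
bounds for the contribution to $\delta_p(m)$ of each coset of $K\otimes\ZZ_p$ on which
$Q\equiv m\bmod\ZZ_p$. There are three such cosets if $p=2$ and $m=1/2$, and there is one
otherwise. So \eqref{eq-Siegel} gives
\begin{equation*}
d_{1/2}/d_1\ \le\ 3\cdot2^{-11}\,\zeta(9)\ <\ 1/600 .
\end{equation*}
Together with \eqref{eq-eight}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of theorem \ref{th-main}(c)]
The triflections in the roots of $K$ preserve $Y_2$. So the ramification divisor $R$ of
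$Y_2\to X_2$ satisfies $R\ge2Z_1$. The canonical class of $X_2$ pulls back to $12\lambda-R$.
By lemma \ref{l-degree}, its degree is at most $12-2d_1<0$. Hence
$K_{X_2^*}\cdot\lambda^{10}<0$. The variety $X_2^*$ is normal and projective, and $\lambda$ is
ample. So general complete intersection curves of large multiples of $\lambda$ lie in the smooth
locus, cover an open set, and have negative canonical degree. By the theorem of Miyaoka and
Mori \cite{MM}, such a variety is uniruled.
\end{proof}

\section{An explicit birational model}
\label{sec-model}

Although $X$ cannot be parametrized, its function field has explicit generators. Following
\cite{B2}, let $E_m(v)=\sum_r\ip{v}{r}^{-6m}$, where $r$ runs over the roots of $L$. Fix $m_0$
such that these series converge absolutely off the mirrors for $m\ge m_0$. Then
$\Psi^{6m}E_m\in M_{30m}$. So a ratio of two monomials of equal weight in the $E_m$ is a
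rational function on $X$.

\begin{theorem}
The ratios of monomials of equal weight in the series $E_m$, $m\ge m_0$, generate the function
field of $X$.
\end{theorem}

\begin{proof}
The field that they generate is finitely generated, so it is the function field of the target
of a dominant rational map from $X$. It suffices to show that this map is injective outside a
countable union of proper analytic subsets. So let $v$ and $v'$ be negative vectors at which all
the ratios agree. We may assume that neither is orthogonal to a non-zero vector of $L$, and that
no $E_m$ vanishes at either. After rescaling $v'$, we have $E_m(v)=E_m(v')$ for all $m\ge m_0$.
\par
The power series $\sum_{m\ge m_0}E_m(v)\,t^m$ continues to a meromorphic function of $t$ whose
poles are the numbers $\ip{v}{r}^6$. The set of roots is stable under $\mu_6$. So the two injective
maps $x\mapsto\ip{v}{x}$ and $x\mapsto\ip{v'}{x}$ from $L$ to $\CC$ carry the roots onto the same
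set. The roots span $L$. Hence there is an $\cE$--linear bijection $g$ of $L$ that permutes the
roots and satisfies $\ip{v'}{gx}=\ip{v}{x}$ for all $x$. By Borel's density theorem, the roots are
Zariski dense in the real quadric $\ip{x}{x}=3$. So $g$ preserves the Hermitian form.
It follows that $g\in\Aut(L)$ and $v'=gv$.
\end{proof}

\end{document}
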